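\documentclass[11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{Ramsey goodness of loose cycles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected $k$-uniform hypergraph $G$ is \emph{$H$-good} if the Ramsey number $R(G,H)$ equals Burr's general lower bound. For graphs, Keevash, Long, and Skokan proved that a cycle is $K_t$-good once its length is at least roughly $\log t$. For hypergraphs, Boyadzhiyska and Lo showed that loose cycles come within an additive term $O(t^2)$ of Burr's bound when $t$ is fixed and the cycle is extremely long.

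We prove hypergraph versions of the theorem of Keevash, Long, and Skokan. In every uniformity $k$, the loose cycle with $\ell\ge C_k\log t$ edges satisfies $R(C_\ell^{(k)},K_t^{(k)})\le(\ell+7k)t$. This matches Burr's bound asymptotically, and the range of $\ell$ is best possible up to a factor $O(\log\log t)$.

In the 3-uniform case we obtain exact results for all $\ell\ge C(\log t)^2$. The loose cycle is $K_t^{(3)}$-good if and only if $t$ is odd. For even $t\ge\ell^2$, the Ramsey number exceeds Burr's bound by exactly $\ell-2$.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs ($k$-graphs) $G$ and $H$, the \emph{Ramsey number} $R(G,H)$ is the least $N$ for which every red/blue-colouring of the edges of $K_N^{(k)}$ yields a red $G$ or a blue $H$. Let $\chi(H)$ be the least number of independent sets partitioning $V(H)$, and let $\sigma(H)$ be the least size of a class in such a partition. By taking the red edges to form disjoint cliques, Burr~\cite{Burr} observed that
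\begin{equation}\label{eq:burr}
R(G,H)\ge (v(G)-1)(\chi(H)-1)+\sigma(H)
\end{equation}
whenever $G$ is connected and $v(G)\ge\sigma(H)$. Following Burr and Erd\H{o}s~\cite{BuE}, $G$ is called \emph{$H$-good} if equality holds.

The subject began with cycles and cliques. Bondy and Erd\H{o}s~\cite{BoE} proved that the graph cycle $C_\ell$ is $K_t$-good for $\ell\ge t^2-2$. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} conjectured that $\ell\ge t$ suffices unless $\ell=t=3$. Nikiforov~\cite{Nik} reached $\ell\ge4t+2$, and a computer-assisted proof of the full conjecture was recently announced~\cite{OAI}. For large $t$, goodness sets in much earlier.

\begin{thm}[Keevash, Long, and Skokan~\cite{KLS}]\label{thm:KLS}
There is a constant $C$ such that $R(C_\ell,K_t)=(\ell-1)(t-1)+1$ whenever $t\ge3$ and $\ell\ge C\log t/\log\log t$.
\end{thm}

They also showed that this range is optimal up to the value of $C$.

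Much less is known about hypergraphs. Write $C_\ell^{(k)}$ for the $k$-uniform \emph{loose cycle} of length $\ell$. It has $\ell$ cyclically ordered edges, consecutive edges share exactly one vertex, and it has $(k-1)\ell$ vertices in total. Balogh, Clemen, Skokan, and Wagner~\cite{BCSW} proved that long tight paths are good for the Fano plane. Boyadzhiyska and Lo~\cite{BL} then showed that paths whose consecutive edges share two or more vertices are often far from good, whereas loose paths and cycles are always nearly good.

\begin{thm}[Boyadzhiyska and Lo~\cite{BL}]\label{thm:BL}
Let $k\ge3$ and let $H$ be a $k$-graph. If $\ell$ is sufficiently large in terms of $H$, then $R(C_\ell^{(k)},H)$ exceeds the right-hand side of~\eqref{eq:burr} by at most $O_k(\chi(H)^2+\sigma(H))$.
\end{thm}

They gave examples in which the excess grows with $\chi(H)$, and asked for its true value. Their proof starts by partitioning the host into large monochromatic cliques. For $H=K_t^{(k)}$ it therefore requires $\ell$ to exceed a Ramsey number of two cliques, one of which has order $t$.

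The opposite regime, where $\ell$ is fixed and $t\to\infty$, was studied by Kostochka, Mubayi, and Verstra\"ete~\cite{KMV}, by Collier-Cartaino, Graber, and Jiang~\cite{CGJ}, and by M\'eroueh~\cite{Mer}. There the Ramsey number is superlinear in $t$. Loose trees versus cliques were considered by Loh~\cite{Loh} and by Budden and Penland~\cite{BP}. We know of no earlier hypergraph counterpart of Theorem~\ref{thm:KLS}, even an approximate one.

\subsection{Results}

We have $\chi(K_t^{(k)})=\lceil t/(k-1)\rceil$, so the bound~\eqref{eq:burr} for the pair $(C_\ell^{(k)},K_t^{(k)})$ is at least $(\ell-1)(t-k+1)$.

\subsubsection{Arbitrary uniformity}

Our first result shows that this is asymptotically correct as $t\to\infty$, already for cycles of logarithmic length.

\begin{thm}\label{thm:general}
For every $k\ge3$ there is a constant $C$ such that, for all $t\ge k$ and $\ell\ge C\log t$,
\[
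R(C_\ell^{(k)},K_t^{(k)})\le(\ell+7k)t.
\]
\end{thm}

As for graphs, a random construction shows that the range cannot be extended by much.

\begin{prop}\label{prop:short}
Let $k\ge3$ and let $t$ be sufficiently large. If $3\le\ell\le\frac{\log t}{2k\log\log t}$, then $R(C_\ell^{(k)},K_t^{(k)})\ge\ell t\log t$.
\end{prop}

\subsubsection{Uniformity three}

For 3-graphs we remove the error term entirely.

\begin{thm}\label{thm:three}
There is a constant $C$ such that, for all $t\ge3$ and $\ell\ge C(\log t)^2$,
\[
R(C_\ell^{(3)},K_t^{(3)})\le\left\lfloor\frac{(2\ell-1)(t-1)}2\right\rfloor+1.
\]
\end{thm}

For odd $t$ this coincides with~\eqref{eq:burr}. For even $t$ it is larger, and an adaptation of a construction from~\cite{BL} shows that the difference is real.

\begin{prop}\label{prop:even}
Let $\ell\ge3$, $q\ge1$, and $1\le x\le\ell-1$, with $\binom x2\le q$. Then $R(C_\ell^{(3)},K_{2q+2}^{(3)})\ge(2\ell-1)q+x+1$.
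\end{prop}

Combining these statements with~\eqref{eq:burr}, and taking $x=2$ and $x=\ell-1$, gives the following.

\begin{cor}\label{cor:main}
Let $t\ge3$ and $\ell\ge C(\log t)^2$, with $C$ as in Theorem~\ref{thm:three}. Then $C_\ell^{(3)}$ is $K_t^{(3)}$-good if and only if $t$ is odd. Moreover,
\[
R(C_\ell^{(3)},K_t^{(3)})=
\begin{cases}
(2\ell-1)q+1&\text{if }t=2q+1,\\
(2\ell-1)q+\ell&\text{if }t=2q+2\text{ and }q\ge\binom{\ell-1}2.
\end{cases}
\]
\end{cor}

Thus, in the 3-uniform case, the excess in Theorem~\ref{thm:BL} is zero for every clique of odd order.

Our overall plan is that of~\cite{KLS}: cover most of a minimal counterexample by small, well-connected pieces, and then show that these pieces barely interact. Several ingredients are also borrowed.
\begin{itemize}
\item Closing a cycle through a breadth-first search tree goes back to~\cite{BS,EFRS}, and was used for loose cycles in~\cite{CGJ,Mer}.
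\item Heavy pairs and the passage to non-uniform hypergraphs come from~\cite{KMV,CGJ}.
\item The use of depth-first search follows~\cite{BKS}.
\item Joining pieces along a doubled tree is taken from the clique chains of~\cite{BL}.
\end{itemize}
Two difficulties have no analogue for graphs. First, edges that share two vertices cannot be consecutive on a loose cycle, so neighbourhoods and connectivity are of little use. We work with hitting sets instead. Second, as in Proposition~\ref{prop:even}, a clique can act as an edge of size two between distant vertices. We deal with this by proving Theorem~\ref{thm:three} for hypergraphs with edges of both sizes, and by using Hall's theorem to replace cliques by such edges.

\subsection{Notation}

Logarithms are to base two. A \emph{$[2,k]$-graph} is a hypergraph whose edges have between $2$ and $k$ vertices. We write $\alpha(F)$ for the independence number of $F$. An \emph{$r$-clique} is a vertex set all of whose $r$-subsets are edges.

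All paths and cycles are loose. Precisely, a \emph{path of length $\lambda\ge0$} consists of distinct \emph{joints} $v_0,\dots,v_\lambda$ and edges $e_i\supseteq\{v_{i-1},v_i\}$, for $i\in[\lambda]$, such that the sets $e_i\setminus\{v_{i-1},v_i\}$ are pairwise disjoint and contain no joint. Its \emph{ends} are $v_0$ and $v_\lambda$. Cycles are defined in the same way, with $v_\lambda=v_0$ and $\lambda\ge3$. A hypergraph is \emph{$C_\ell$-free} if it has no cycle of length $\ell$. Disjoint always means vertex-disjoint.

A set $B$ \emph{guards} a set $I$ in $F$ if $B\cap I=\emptyset$ and every edge meeting $I$ also meets $B$. In that case $I$ is independent and
\begin{equation}\label{eq:guard}
\alpha(F)\ge|I|+\alpha(F-(I\cup B)).
\end{equation}

\paragraph{Organisation of the paper}
Section~\ref{sec:lower} contains the two constructions. In Section~\ref{sec:tools} we show that a nearly extremal $C_\ell$-free hypergraph is almost covered by large cliques. Section~\ref{sec:general} studies the edges leaving these cliques and proves Theorem~\ref{thm:general}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and Section~\ref{sec:conclusion} lists some open problems.

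\section{Lower bound proofs}\label{sec:lower}

In both proofs we describe only the red edges.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Let $N=\lceil t(\log t)^2\rceil$ and $p=(\log t)^{2k}/N^{k-1}$, and include each $k$-subset of $[N]$ independently with probability $p$. The expected number of cycles of length $\ell$ is at most $N^{(k-1)\ell}p^\ell=(\log t)^{2k\ell}\le t$. Since $p\binom tk=\Omega_k(t(\log t)^2)$, the expected number of independent $t$-sets is at most $N^te^{-p\binom tk}=o(1)$. Some outcome therefore has no independent $t$-set and at most $2t$ cycles of length $\ell$. Deleting a vertex from each of these cycles leaves at least $N-2t\ge\ell t\log t$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
Take disjoint 3-cliques $V_1,\dots,V_q$ of size $2\ell-1$, and a further set $X$ of size $x$. Assign the pairs of $X$ to distinct cliques. If $yy'$ is assigned to $V_i$, add all the edges $yy'v$ with $v\in V_i$.

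An independent set with $j$ vertices in $X$ misses $\binom j2$ of the cliques, so its size is at most $2q+j-2\binom j2\le2q+1$.

A cycle of length $\ell$ does not fit inside a clique, so it would have to use an added edge. It contains at most one added edge meeting $V_i$, as any two of these share two vertices. So it has no joint in any $V_i$, because it could not both enter and leave $V_i$. Hence all its $\ell$ joints lie in $X$, contradicting $x<\ell$.
\end{proof}

\section{Tools}\label{sec:tools}

We begin with two known lemmas, including proofs for completeness. For a version of part~(b) of the first, see~\cite{KLS}.

\begin{lem}\label{lem:graph}
Let $n\ge1$ and $s\ge3$.
\begin{enumerate}[label={\rm(\alph*)}]
\item A loopless multigraph with $n$ vertices and at least $2n$ edges has a cycle of length between $2$ and $2\log n+2$.
\item A graph with $n$ vertices and at least $30sn$ edges has a cycle of length between $s$ and $s+2\log n+3$.
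\end{enumerate}
\end{lem}

\begin{proof}
For (a), pass to a submultigraph of minimum degree at least three and grow a breadth-first search tree.

For (b), pass to a subgraph of minimum degree at least $30s$, and let $B_i$ be the ball of radius $i$ around some vertex. There is an $i\le\log n$ with $|B_{i+1}|\le2|B_i|$, and then $B_{i+1}$ spans at least $7s|B_{i+1}|$ edges. Split these edges into the graphs inside single levels and the bipartite graphs between consecutive levels. Each vertex belongs to at most three of these graphs, so one of them has a subgraph of minimum degree at least $2s$. This subgraph contains a path of length $s$ or $s+1$ with both ends in its lowest level. Close the path through the search tree.
\end{proof}

\begin{lem}[Loh~\cite{Loh}, Pluh\'ar~\cite{Plu}]\label{lem:greedy}
A $[2,k]$-graph $F$ with $\alpha(F)\le a$ and more than $Ma$ vertices contains a path of length $M$ whose edges have size at most $a+1$.
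\end{lem}

\begin{proof}
Successively remove maximal independent sets $I_1,\dots,I_M$, and let $v_0$ be a remaining vertex. For $j=1,\dots,M$, the maximality of $I_{M-j+1}$ gives an edge $e_j$ with $v_{j-1}\in e_j\subseteq I_{M-j+1}\cup\{v_{j-1}\}$. Choose $v_j\in e_j\setminus\{v_{j-1}\}$.
\end{proof}

\subsection{Dense sets}

\begin{mydef}
A pair $uv$ is \emph{$\theta$-heavy} if it is an edge, or if it lies in at least $\theta$ edges any two of which intersect exactly in $\{u,v\}$. A set $A$ is \emph{$\theta$-dense} if $|A|\ge\theta$ and every vertex of $A$ forms a $\theta$-heavy pair with at least $3|A|/4$ other vertices of $A$.
\end{mydef}

A $\theta$-heavy pair lies in an edge avoiding any given set of fewer than $\theta$ other vertices. If $uv$ is not $\theta$-heavy, then a maximal family of edges as in the definition gives a set $C(u,v)$ of at most $k\theta$ other vertices that meets every edge containing $u$ and $v$.

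\begin{lem}\label{lem:dense}
For all $k\ge3$ and $0<\eta<1$ there are $0<\gamma<1$ and $C$ with the following property. Let $F$ be a $C_\ell$-free $[2,k]$-graph on $N\ge2$ vertices, where $\ell\ge C\log N$. If $\alpha(F)\le N/(\eta\ell)$, then $F$ contains a $\gamma\ell$-dense set.
\end{lem}

\begin{proof}
Set
\[
\eta'=\frac\eta{5k},\qquad\delta=\frac{\eta'}{2k},\qquad a=\left\lceil\frac{3k}{\eta'}\right\rceil,\qquad\gamma=\frac\delta{100ka^28^a},\qquad\theta=\gamma\ell,
\]
and let $C$ be large. Suppose that $F$ has no $\theta$-dense set. We show that every nonempty induced subhypergraph $F_1$ has a nonempty set $I^*$, guarded in $F_1$ by some $B^*$, with $|I^*\cup B^*|<\eta\ell|I^*|$. Repeated use of~\eqref{eq:guard} then gives $\alpha(F)>N/(\eta\ell)$, a contradiction.

\begin{clm}\label{clm:local}
Every set $Y$ of at least $\delta\ell$ vertices contains a set $I$ of size $a$ for which some set $B_I$, disjoint from $I$ and of size at most $\ell$, meets every edge having at least two vertices in $I$.
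\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:local}]
Let $Y_0=Y$. Suppose that $j<a$ and that we have chosen $v_1,\dots,v_j$ and a set $Y_j$ with $|Y_j|\ge\delta\ell/8^j$. Since $Y_j$ is not $\theta$-dense, some $v_{j+1}\in Y_j$ forms a heavy pair with fewer than $3|Y_j|/4$ of its vertices. Obtain $Y_{j+1}$ by removing these vertices, $v_{j+1}$ itself, and the sets $C(v_i,v_{j+1})$ for $i\le j$. Then $|Y_{j+1}|\ge|Y_j|/4-1-ak\theta\ge|Y_j|/8$.

Put $I=\{v_1,\dots,v_a\}$ and $B_I=\bigcup_{i<j}C(v_i,v_j)\setminus I$, so that $|B_I|\le a^2k\theta\le\ell$. If $v_i$ and $v_j$ are the first two vertices of $I$ in an edge, then this edge has a vertex in $C(v_i,v_j)$. That vertex is not a later member of $I$, so it lies in $B_I$.
\end{proof}

We next grow a tree in $F_1$. A \emph{layer of depth $i$} consists of disjoint sets $S$ and $X$ with $|S|\ge2^i$ and $|X|\le2k|S|$, together with a metric $d\colon S^2\to\{0,\dots,i\}$, such that
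\begin{itemize}
\item $d(u,w)\le\max\{d(u,v),d(v,w)\}$ for all $u,v,w\in S$;
\item any distinct $u,v\in S$ are the ends of a path of length $2d(u,v)$ whose other vertices all lie in $X$.
\end{itemize}
A single vertex is a layer of depth zero. Take a layer of maximum depth, and note that this depth is at most $\log N$. Let $\cM$ be a maximal family of edges of $F_1$ that avoid $X$, have exactly one vertex in $S$, and are pairwise disjoint outside $S$.

Suppose that $|\cM|\ge2|S|$. Form $S'$ by choosing a vertex outside $S$ from each edge of $\cM$, and let $\pi(u)$ be the vertex of $S$ in the edge containing $u\in S'$. Put $X'=(X\cup S\cup V(\cM))\setminus S'$, and $d'(u,v)=1+d(\pi(u),\pi(v))$ for $u\ne v$. Since $|X'|\le(2k+1)|S|+(k-2)|S'|\le2k|S'|$, this is a deeper layer, which is impossible. So $|\cM|<2|S|$. The set $B_0=(X\cup V(\cM))\setminus S$ therefore has size at most $4k|S|$, and it meets every edge of $F_1$ with exactly one vertex in $S$.

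It remains to handle the edges with several vertices in $S$.

\begin{clm}\label{clm:piece}
Let $U\subseteq V(F_1)\setminus X$ meet $S$, and let $\cE$ be the set of edges inside $U$ with at least two vertices in $S$. There are a nonempty set $I\subseteq S\cap U$ and a set $B\subseteq U\setminus I$ such that $|I\cup B|\le\eta'\ell|I|$ and every edge of $\cE$ meeting $I$ also meets $B$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:piece}]
Let $J$ be the graph on $S\cap U$ in which two vertices are adjacent if they lie in a common edge of $\cE$. If some vertex has at most one neighbour, we take it as $I$ and its neighbourhood as $B$. So assume that $J$ has minimum degree at least two. By an \emph{$\cE$-path} we mean a path with edges in $\cE$ and joints in $S$. Such a path avoids $X$. Hence no $\cE$-path with ends $u\ne v$ has length $\ell-2d(u,v)$.

We first find a vertex $w\in S\cap U$ and a set $Z_0$ of at most $2k$ other vertices such that
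\begin{equation}\label{eq:short}
\text{every $\cE$-path that starts at $w$ and avoids $Z_0$ has length less than $\ell$.}
\end{equation}
Let $K$ be a component of $J$. The relation of being joined by a walk of even length splits $K$ into one or two classes, each with at least two vertices. Below, diameters are measured using $d$.

Suppose first that $\ell$ is odd and that no class has the same diameter $j$ as $K$. Then $K$ is bipartite, and vertices in different classes are at distance exactly $j$. So no $\cE$-path starting in $K$ has the odd length $\ell-2j$, and we may take any $w\in K$ and $Z_0=\emptyset$.

Otherwise choose a class $A$, of diameter $j\ge1$ say. If $\ell$ is odd, choose it so that $K$ also has diameter $j$. Any two vertices of $A$ are joined by a sequence in which consecutive terms have a common neighbour. Hence there are $u,u'\in A$ with $d(u,u')=j$ and a common neighbour $w$. Take edges $e\supseteq\{u,w\}$ and $e'\supseteq\{u',w\}$ of $\cE$, and let $Z_0=(e\cup e')\setminus\{w\}$. Suppose that an $\cE$-path of length $\ell-2j-1$ from $w$ avoids $Z_0$, and let $v$ be its other end. Then $v\in K$, and $v\in A$ if $\ell$ is even. In either case $d(u,v),d(u',v)\le j$, and one of these distances must equal $j$. Adding $e$ or $e'$ to the path gives a forbidden $\cE$-path. This proves~\eqref{eq:short}.

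Now run a depth-first search, starting from the trivial path at $w$ and the set $Z=Z_0\cup\{w\}$. Let $v$ be the current last joint. If some edge of $\cE$ meets $Z$ exactly in $v$, append it to the path, make one of its other vertices in $S$ the new last joint, and add all its vertices to $Z$. If there is no such edge, declare $v$ \emph{dead} and remove the last edge of the path. Stop when $w$ dies or when $\lceil\delta\ell\rceil$ vertices have died. Every edge of $\cE$ containing a dead vertex has a second vertex in $Z$.

If $w$ has died, then at most $\delta\ell$ edges were ever appended, so $|Z|\le k\delta\ell+2k+1\le\eta'\ell$. We take $I=\{w\}$ and $B=Z\setminus\{w\}$.

Otherwise,~\eqref{eq:short} shows that at most $\ell+\lceil\delta\ell\rceil$ edges were appended, so $|Z|\le2k\ell$. Apply Claim~\ref{clm:local} to the set of dead vertices to obtain $I$ and $B_I$, and let $B=(Z\setminus I)\cup(B_I\cap U)$. An edge of $\cE$ meeting $I$ either meets $Z\setminus I$ or has two vertices in $I$, so it meets $B$. Finally, $|I\cup B|\le3k\ell\le\eta'\ell a$.
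\end{proof}

Start with $U=V(F_1)\setminus B_0$. Apply Claim~\ref{clm:piece} repeatedly, removing $I\cup B$ from $U$ each time, until $U$ misses $S$. Let $I^*$ be the union of the sets $I$, and let $B^*$ be the union of $B_0$ and the sets $B$. Then $|S|\le\eta'\ell|I^*|$, so
\[
|I^*\cup B^*|\le(4k+1)\eta'\ell|I^*|<\eta\ell|I^*|.
\]
Suppose that an edge $e$ of $F_1$ meets $I^*$ and avoids $B^*$. As it avoids $B_0$, it has at least two vertices in $S$. When the first set $I$ meeting $e$ was chosen, no vertex of $e$ had yet been removed. Thus $e$ meets the corresponding set $B$, a contradiction. So $B^*$ guards $I^*$.
\end{proof}

\subsection{Covering by cliques}

The main result of this section is the following stability lemma.

\begin{lem}\label{lem:cliques}
For all $k\ge3$ and $0<\eps<1$ there are $\eta>0$ and $C$ with the following property. Let $F$ be a $C_\ell$-free $[2,k]$-graph on $N\ge2$ vertices, with $\ell\ge C\log N$ and $\alpha(F)\le(1+\eta)N/\ell$. Suppose that $F$ is $k$-uniform or that $k=3$. Then all but at most $\eps N$ vertices can be covered by disjoint sets, each of which is an $r$-clique of size at least $(1-\eps)(r-1)\ell$ for some $2\le r\le k$.
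\end{lem}

\begin{proof}
We cover most of $F$ by dense pieces, group them into clusters with no edges between different clusters, and then compare the size of each cluster with its independence number.

Let $\eta=(\eps/40k)^2$, and let $\gamma$ be given by Lemma~\ref{lem:dense}. Set
\[
\beta=\frac{\eta^{2k}\gamma}{100k^2},\qquad s_0=\left\lceil\frac{5k}{\eta\gamma}\right\rceil,\qquad c=\left\lfloor\frac{\eta\gamma\ell}{4k}\right\rfloor,\qquad h=\left\lceil\frac{\gamma\ell}2\right\rceil.
\]
Fix an even integer $M\ge4/\beta$, and let $C$ be large. Note that $cs_0\ge\ell$. Terms $O(1)$ below depend only on $k$ and $\eps$.

\medskip\noindent\emph{Hubs.}
Call two vertices \emph{linked} if they are the ends of at least $\gamma\ell/(10k)$ paths of length two that are otherwise disjoint. Any two vertices of a $\gamma\ell$-dense set are linked. Indeed, they form heavy pairs with at least $\gamma\ell/2$ common vertices, so the paths can be chosen greedily.

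A \emph{hub} consists of a path $P$ of length $c$ and a set $T$ of $h$ vertices outside $P$, such that the vertices of $T$ and the joints of $P$ are pairwise linked. Note that $v(P)\le\eta h$. If an induced subhypergraph contains a set that is $\gamma\ell$-dense in it, then it contains a hub: build $P$ greedily with its joints in the dense set, and take $T$ from the rest of that set.

Put each vertex in a set $R$ independently with probability $\eta$. For a linked pair, the expected number of its paths whose non-end vertices all lie in $R$ is at least $10k\beta\ell$. By the inequalities of Markov and Chernoff, we may fix $R$ so that $|R|\le2\eta N$ and every linked pair has at least $5k\beta\ell$ such paths.

Take a maximal family of disjoint hubs $(P_1,T_1),\dots,(P_m,T_m)$ in $F-R$, where being linked still refers to $F$. By Lemma~\ref{lem:dense}, at most $\eta\ell\alpha(F)\le2\eta N$ vertices of $F-R$ lie in no hub. Hence $T=T_1\cup\dots\cup T_m$ contains all but at most $5\eta N$ vertices.

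\begin{clm}\label{clm:tour}
Let $\cP$ be a family of disjoint paths of positive length in $F[T]$. Regard each path as an edge, possibly a loop, between the hubs containing its ends. Suppose that these edges form a connected multigraph with even degrees on a set of $s\ge1$ hubs, and that $|\cP|+s\le\beta\ell$. If $\lambda=3s+\sum_{P\in\cP}(e(P)+2)$, then $\ell\notin[\lambda,\lambda+(c-1)s]$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:tour}]
Arrange the paths along an Euler tour. At one visit to each of the $s$ hubs, insert a subpath of its path $P_i$, of any length between $1$ and $c$. We obtain a cyclic sequence of at most $\beta\ell$ disjoint paths in $F-R$, in which the end of each is linked to the start of the next. Join them greedily by disjoint paths of length two through $R$. This gives cycles of all lengths in the stated interval.
\end{proof}

\noindent\emph{Clusters.}
Take a maximal family $\cM$ of disjoint edges of $F[T]$, each assigned to a pair of distinct hubs that it meets, such that no pair receives more than two edges. Let $G_1$ and $G_2$ be the graphs on the hubs formed by the pairs receiving at least one edge and exactly two edges, respectively.

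By Claim~\ref{clm:tour}, $G_1$ has no cycle whose length $s$ lies between $s_0$ and $s_0+2\log N+3$, since we would have $\lambda=6s\le\ell\le cs$. Lemma~\ref{lem:graph}(b) gives $|\cM|\le60s_0m$, and so $v(\cM)\le\eta N$. Also, every component of $G_2$ has fewer than $s_0$ hubs. Otherwise we could apply Claim~\ref{clm:tour} to the edges of $\cM$ assigned to a subtree on $s_0$ hubs.

For each component of $G_2$, call the union of its sets $T_i\setminus V(\cM)$ a \emph{cluster}, ignoring empty ones. The clusters cover all but at most $6\eta N$ vertices. By the maximality of $\cM$, an edge contained in the union of the clusters lies inside a single cluster. Writing $\alpha_S=\alpha(F[S])$ and summing over the clusters, we obtain
\begin{equation}\label{eq:sum}
\sum_S\alpha_S\le\alpha(F).
\end{equation}

\begin{clm}\label{clm:capacity}
A cluster contains fewer than $\ell/M+s_0^2$ disjoint paths of length $M$.
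\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:capacity}]
Suppose otherwise. After discarding at most $s_0^2$ paths, we can split the rest into pairs so that the two paths in a pair join the same hubs. Start with the edges of $\cM$ assigned to a spanning tree of the corresponding component of $G_2$, and add the pairs one at a time. The multigraph in Claim~\ref{clm:tour} is always connected with even degrees. Its parameter $\lambda$ starts below $9s_0$, increases in steps of $2M+4\le c-1$, and eventually exceeds $\ell$. At the last stage with $\lambda\le\ell$ there are at most $\ell/M+2s_0$ paths, and Claim~\ref{clm:tour} gives a contradiction.
\end{proof}

\noindent\emph{Counting.}
Every cluster $S$ has size at most $s_0\ell$, so $|S|\le\ell\alpha_S/2$ if $\alpha_S>2s_0$. If $\alpha_S\le2s_0$, put $b=\min\{\alpha_S,k-1\}$. By Lemma~\ref{lem:greedy}, all but $O(1)$ vertices of $S$ can be covered by disjoint paths of length $M$, each with at most $bM+1$ vertices. Claim~\ref{clm:capacity} then gives
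\begin{equation}\label{eq:size}
|S|\le(b+1/M)\ell+O(1)\le(1+\eta)\ell\min\{\alpha_S,k-1\}.
\end{equation}
In both cases the quantity $\Delta_S=(1+\eta)\ell\alpha_S-|S|$ is nonnegative. By~\eqref{eq:sum}, we have $\sum_S\Delta_S\le9\eta N$. So the clusters with $\Delta_S>\sqrt\eta\,\ell\alpha_S$ cover at most $18\sqrt\eta N$ vertices, and we discard them. Each remaining cluster has $|S|\ge(1-\sqrt\eta)\ell\alpha_S$. Thus~\eqref{eq:size} applies to it, and shows that $\alpha_S\le k-1$.

If $F$ is $k$-uniform, then $\alpha_S=k-1$ and $S$ is a $k$-clique of the required size, so we are done. If $k=3$ and $\alpha_S=1$, then $S$ is a 2-clique of the required size.

Finally, let $k=3$ and $\alpha_S=2$. Call a path of length $M$ \emph{thin} if it has at most $3M/2+1$ vertices. We claim that the union of any $K=(M+1)(2M+1)$ disjoint edges of size two in $S$ contains a thin path. This is clear if the edges of size two in the union contain a path of length $M$. If they do not, then there are at most $MK$ of them, by the Erd\H{o}s--Gallai theorem. By Tur\'an's theorem, we can select $M+1$ of the $K$ given edges with no edge of size two between any two of them. As $\alpha_S=2$, any three vertices from three different selected edges form an edge. Alternating selected edges with such triples gives a thin path.

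Remove from $S$ a maximal family of disjoint thin paths, of total length $x$ say, and then a maximal family of disjoint edges of size two. The latter family has fewer than $K$ members, and the remaining set $Q$ is a 3-clique. Since $Q$ contains $\lfloor|Q|/(2M+1)\rfloor$ disjoint paths of length $M$, Claim~\ref{clm:capacity} gives $|Q|\le(2+1/M)(\ell-x)+O(1)$. Therefore
\[
2(1-\sqrt\eta)\ell\le|S|\le(3/2+1/M)x+|Q|+O(1)\le(2+1/M)\ell-x/2+O(1).
\]
It follows that $x\le5\sqrt\eta\,\ell$, and so $|S\setminus Q|\le11\sqrt\eta\,\ell\le11\sqrt\eta\,|S|$. We replace $S$ by $Q$, which has at least $(1-\eps)2\ell$ vertices. Altogether, at most $(6\eta+29\sqrt\eta)N\le\eps N$ vertices are left uncovered.
\end{proof}

\section{Upper bound for $k$-uniform loose cycles}\label{sec:general}

We prove Theorem~\ref{thm:general} in the following form.

\begin{thm}\label{thm:alphak}
For every $k\ge3$ there is a constant $C$ such that, if $N\ge2$ and $\ell\ge C\log N$, then every $C_\ell$-free $k$-graph on $N$ vertices has independence number at least $N/(\ell+7k)$.
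\end{thm}

Theorem~\ref{thm:general} follows by taking $N=(\ell+7k)t$, since then $\log N\le\log t+\log(\ell+7k)$.

The analysis of a minimal counterexample will be used again in Section~\ref{sec:three}, so we treat two situations together. Either $F$ is a $k$-graph and $\rho=\ell+7k$, or $k=3$, $F$ is a $[2,3]$-graph, and $\rho=\ell-1/2$. In both situations we assume that
\begin{itemize}
\item $F$ is $C_\ell$-free and has $N$ vertices, where $\ell\ge C\log N$ and $C$ is large in terms of $k$;
\item no edge of $F$ contains another;
\item $\alpha(F)<N/\rho$, but $\alpha(F')\ge v(F')/\rho$ for every proper induced subhypergraph $F'$.
\end{itemize}
By~\eqref{eq:guard},
\begin{equation}\label{eq:critical}
|I\cup B|>\rho|I|\quad\text{whenever $B$ guards a nonempty set $I$.}
\end{equation}

Set
\[
\delta=\frac1{400k},\qquad\eps=\frac\delta{10k^2},\qquad D=\lceil30k\log N\rceil.
\]
Apply Lemma~\ref{lem:cliques} with this $\eps$. From now on, a \emph{clique} is one of the resulting sets. Let $m$ be their number and let $W$ be the set of uncovered vertices. If $Q$ is an $r$-clique, write $r_Q=r$. As $F$ is $C_\ell$-free,
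\[
(1-\eps)(r_Q-1)\ell\le|Q|\le(r_Q-1)\ell-1,
\]
and hence $|W|\le\eps N\le k\eps\ell m$. Since no edge contains another, any $r_Q-1$ vertices of $Q$ are independent, and an edge not contained in $Q$ has at most $r_Q-1$ vertices in $Q$.

For $y\notin Q$, let $\deg(y,Q)$ be the largest number of edges that contain $y$, meet $Q$, and pairwise intersect only in $y$. Let $A_Q$ be the set of vertices $y\notin Q$ with $\deg(y,Q)\ge\delta\ell$. Call $y\notin Q$ a \emph{port} of $Q$ if $\deg(y,Q)\ge D$.

\begin{lem}\label{lem:attached}
Every clique $Q$ satisfies $|Q\cup A_Q|\le(r_Q-1)\ell-1$. In particular, $|A_Q|\le k\eps\ell$.
\end{lem}

\begin{proof}
Write $r=r_Q$ and $d=(r-1)\ell-|Q|$, so that $1\le d\le k\eps\ell$. Suppose that $A_Q$ contains $d$ vertices. Since $2kd<\delta\ell$, we can greedily make them the middle joints of $d$ disjoint paths of length two with ends in $Q$. These paths use at most $2(r-1)d$ vertices of $Q$. To join them cyclically by $d$ paths in $Q$ of total length $\ell-2d$, we need $(r-1)(\ell-2d)-d$ further vertices. The two numbers add up to $|Q|$, so we obtain a cycle of length $\ell$, a contradiction.
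\end{proof}

A \emph{link} between distinct cliques $Q$ and $Q'$ is a path of length at most three in which one end is a vertex or a port of $Q$, and the other end is a vertex or a port of $Q'$. Length zero is allowed.

\begin{lem}\label{lem:ring}
There is no cyclic sequence of $s$ distinct cliques, with $2\le s\le2\log N+2$, in which the $s$ consecutive pairs are joined by disjoint links. Consequently, any family of disjoint links among $m'$ cliques has at most $2m'$ members.
\end{lem}

\begin{proof}
Suppose that there is such a sequence. Wherever a link ends in a port of the relevant clique, extend it by one edge into that clique. The extended links have at most $5ks<D$ vertices in total, so this can be done greedily while keeping them disjoint. Within each clique we can now join the two ends by a path of any length between $1$ and $0.8\ell$, avoiding all other used vertices. As $s\ge2$ and $6s\le\ell$, some choice of lengths gives a cycle of length $\ell$, a contradiction. The second statement follows from Lemma~\ref{lem:graph}(a).
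\end{proof}

The next lemma says that, for most cliques, a bounded number of vertices per clique controls all the edges leaving them. The point is that a vertex reached from a clique must, by~\eqref{eq:critical}, lead on to other cliques.

\begin{lem}\label{lem:closed}
There is a set $Z$ with $|Z|\le7km$ such that all but at most $\delta m$ cliques $Q$ satisfy the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every edge that meets $Q$ and is not contained in $Q\cup A_Q$ meets $Z$.
\item Every port of $Q$ lies in $Z\cup A_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_0$ be the vertex set of a maximal family of disjoint links. Then every link meets $Z_0$, and $|Z_0|\le6km$ by Lemma~\ref{lem:ring}.

A \emph{door} of $Q$ is a set $f_Q$ with a distinguished vertex $y_Q\in f_Q\setminus(Q\cup A_Q)$, such that either $f_Q$ is an edge meeting $Q$, or $f_Q=\{y_Q\}$ and $y_Q$ is a port of $Q$. Take a maximal family of disjoint doors avoiding $Z_0$, with at most one for each clique. Let $Z$ be the union of $Z_0$ and these doors. Then $|Z|\le7km$, and every clique without a chosen door satisfies (a) and (b).

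Let $I$ be the set of distinguished vertices of the chosen doors, and suppose that $|I|>\delta m$. We have $I\subseteq W$, since otherwise some door would be a link avoiding $Z_0$. As $y_Q\notin A_Q$, there is a set $B_Q$ of at most $k\delta\ell$ vertices other than $y_Q$ that meets every edge containing $y_Q$ and meeting $Q$. Let
\[
B=\Big(Z\cup W\cup\bigcup_{y_Q\in I}B_Q\Big)\setminus I.
\]
We claim that $B$ guards $I$. Suppose that an edge $e$ contains $y_Q\in I$ and avoids $B$. If $e$ contains a second vertex $y_{Q'}$ of $I$, then $f_Q$, $e$, and $f_{Q'}$ form a link avoiding $Z_0$. So all the other vertices of $e$ lie in cliques. If one of them lies in a clique other than $Q$, then $f_Q$ and $e$ form a link avoiding $Z_0$. Thus $e\setminus\{y_Q\}\subseteq Q$, and $e$ meets $B_Q\setminus I$, a contradiction.

However,
\[
|I\cup B|\le7km+k\eps\ell m+k\delta\ell|I|\le\Big(\frac{7k}\delta+\frac\ell{10k}+\frac\ell{400}\Big)|I|\le\rho|I|,
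\]
which contradicts~\eqref{eq:critical}.
\end{proof}

Fix such a set $Z$, and call a clique \emph{closed} if it satisfies (a) and (b). In each clique $Q$ choose $\lfloor|Q|/(r_Q-1)\rfloor$ disjoint sets of size $r_Q-1$. Call those that avoid $A_{Q'}$ for every clique $Q'$ \emph{slots}. Each clique has at most $\ell$ slots. By Lemma~\ref{lem:attached}, there are at least $0.8\ell m$ slots in total.

\begin{proof}[Proof of Theorem~\ref{thm:alphak}]
Let $F$ be a counterexample with $N$ minimal. Then the discussion above applies with $\rho=\ell+7k$. At least $0.8\ell m-\delta\ell m-7km\ge\ell m/2$ slots avoid $Z$ and lie in closed cliques. So there are at least $m/2$ closed cliques containing a slot that avoids $Z$. Choose one such slot in each of them, and let $I$ be the union of the chosen slots. Then $|I|\ge(k-1)m/2\ge m$.

Let $B$ consist of $Z$ and the sets $(Q\cup A_Q)\setminus I$ for these cliques $Q$. Consider an edge meeting the chosen slot of $Q$. Either it meets $Z$, by Lemma~\ref{lem:closed}(a), or it lies in $Q\cup A_Q$, in which case it has a vertex outside $I$. So $B$ guards $I$. By Lemma~\ref{lem:attached}, we have $|I\cup B|\le\ell|I|+7km\le\rho|I|$, contradicting~\eqref{eq:critical}.
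\end{proof}

\section{Upper bound for $3$-uniform loose cycles}\label{sec:three}

To obtain an exact result we cannot afford to delete $Z$. Instead, we remove some cliques and record their effect on the remaining vertices by new edges of size two. This is why the following statement allows such edges.

\begin{thm}\label{thm:alpha3}
There is a constant $C$ such that, if $N\ge2$ and $\ell\ge C(\log N)^2$, then every $C_\ell$-free $[2,3]$-graph on $N$ vertices has independence number at least $N/(\ell-1/2)$.
\end{thm}

Theorem~\ref{thm:three} follows by taking $N=\lfloor(\ell-1/2)(t-1)\rfloor+1$.

\begin{proof}[Proof of Theorem~\ref{thm:alpha3}]
Let $F$ be a counterexample with $N$ minimal. Deleting the edges that contain other edges does not change $\alpha(F)$. We may therefore use Section~\ref{sec:general}, with $k=3$ and $\rho=\ell-1/2$. In particular, $\delta=1/1200$ and $|Z|\le21m$.

An \emph{exit} at a slot $I\subseteq Q$ is an edge $e$ that avoids $A_Q$ and satisfies $\emptyset\ne e\cap Q\subseteq I$. We call $Q$ its \emph{owner} and $e\setminus Q$ its \emph{remainder}. The remainder has one or two vertices. Formally an exit is a pair $(e,I)$, so the same edge may occur with different owners. A family of exits is \emph{proper} if they are at distinct slots and no two of them have the same remainder of size two.

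We first show that there is a large proper family, and then that such a family yields too many links.

\begin{clm}\label{clm:hall}
There is a proper family of at least $\ell m/10$ exits.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:hall}]
Among the exits whose remainder has size one or meets a clique, take a maximal proper family $\cE_0$. We may assume that $|\cE_0|<\ell m/10$. Call a slot \emph{free} if it meets no edge of $\cE_0$. There are at least $\ell m/2$ free slots.

By the maximality of $\cE_0$, every exit at a free slot has a remainder of size two. Moreover, this remainder meets no free slot. Indeed, if it meets a clique, then it is also the remainder of a member of $\cE_0$.

Consider the bipartite graph that joins each free slot to the remainders of its exits. If some matching covers all the free slots, we are done. Otherwise, take a minimal set $\cS$ of free slots violating Hall's condition. Its neighbourhood $\Gamma$ has size $|\cS|-1$, and every proper subset of $\cS$ can be matched. Hence the pairs in $\Gamma$ are remainders of exits at distinct slots of $\cS$.

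For each clique $Q$ that contains a member of $\cS$, choose one such member $I_Q$. Let $I$ be the union of the sets $I_Q$, and let $U$ be the union of the corresponding sets $Q\cup A_Q$. We have $(r-1)\ell-1\le\rho(r-1)$ for $r\in\{2,3\}$, so Lemma~\ref{lem:attached} gives $|U|\le\rho|I|$.

Obtain $F'$ from $F-U$ by adding as edges all the pairs of $\Gamma$ that avoid $U$. Each added pair extends to an edge of $F$ by a vertex of $U$, and these vertices can be taken from distinct slots. So a cycle of length $\ell$ in $F'$ would give one in $F$. Thus $F'$ is $C_\ell$-free. By the minimality of $N$, it has an independent set $J$ of size at least $(N-|U|)/\rho$.

Suppose that $I\cup J$ contains an edge $e$ of $F$. Then $e$ meets some $I_Q$, and it is an exit at $I_Q$. Its remainder is a pair in $\Gamma$ that meets no free slot, and hence lies in $J$. This pair is an edge of $F'$, which is impossible. So $\alpha(F)\ge|I|+|J|\ge N/\rho$, a contradiction.
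\end{proof}

We now thin out the family given by Claim~\ref{clm:hall}. Note that two exits in it with the same owner share at most one vertex.

Consider the bipartite graph that joins each clique to its ports in $Z$. It has at most $22m\le N$ vertices. If it had $44m$ edges, then Lemma~\ref{lem:graph}(a) would give a short cyclic sequence of cliques joined by disjoint links of length zero, contrary to Lemma~\ref{lem:ring}. So it has fewer than $44m$ edges.

Discard the exits whose owner is not closed; there are at most $\delta\ell m$ of these. Next discard the exits that contain a port $y$ of their owner $Q$. Here $y\notin A_Q$, so $y\in Z$ by Lemma~\ref{lem:closed}(b), and fewer than $\delta\ell$ exits owned by $Q$ contain $y$. This step therefore discards at most $44\delta\ell m$ exits.

At least $\ell m/20$ exits remain, and each vertex lies in fewer than $D$ of those with any given owner. Each exit consequently meets fewer than $2D$ exits with the same owner, counting itself. We can greedily select a subfamily $\cE$ with
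\begin{equation}\label{eq:many}
|\cE|\ge\frac{\ell m}{40D}
\end{equation}
in which exits with the same owner are disjoint. By Lemma~\ref{lem:closed}(a), every exit in $\cE$ meets $Z$.

If two exits in $\cE$ intersect, then they contain a link between their owners. This is clear if one of them meets the owner of the other. Otherwise their intersection lies in both remainders. As the family is proper, the intersection is then a single vertex, and the two exits form a path of length two.

\begin{clm}\label{clm:few}
We have $|\cE|\le600m\log N$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:few}]
Every vertex lies in at most $m$ exits of $\cE$. We remove exits in stages, indexed by $\Delta=2^j$ for $j=\lceil\log m\rceil,\dots,1$. In stage $\Delta$, as long as some vertex lies in more than $\Delta/2$ remaining exits, we remove all of these exits and call them a \emph{star}. The exits left after the last stage are disjoint and meet $Z$, so there are at most $21m$ of them. It suffices to show that each stage removes at most $560m$ exits.

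Fix a stage $\Delta$, let $E$ be the number of exits it removes, and consider only these exits. Every vertex lies in at most $\Delta$ of them. Each star has between $\Delta/2+1$ and $\Delta$ members, with distinct owners. Call two exits in the same star a \emph{couple}. There are at least $E\Delta/4$ couples. Two couples \emph{clash} if their unions intersect.

Select each clique independently with probability $1/\Delta$, and say that a couple is \emph{alive} if both its owners are selected. The expected number $\mu$ of living couples is at least $E/(4\Delta)$.

Fix a couple $\pi$, whose union has at most five vertices. A couple that clashes with $\pi$ consists of an exit $f$ meeting this union and another exit $f'$ in the star of $f$. We count these couples according to the number of owners they share with $\pi$.
\begin{itemize}
\item At most $5\Delta^2$ share no owner with $\pi$.
\item At most $20\Delta$ share exactly one. If the shared owner is that of $f$, there are at most $10$ choices for $f$ and $\Delta$ for $f'$. If it is that of $f'$, there are at most $5\Delta$ choices for $f$ and $2$ for $f'$.
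\item At most $10$ share both.
\end{itemize}
So, given that $\pi$ is alive, it clashes with at most $5+20+10=35$ living couples in expectation.

Retain each living couple with probability $1/35$, and then delete one couple from each clashing pair. The expected number of couples left is at least $\mu/35-\mu/70=\mu/70$. They give disjoint links among the selected cliques. By Lemma~\ref{lem:ring}, the expected number of these is at most $2m/\Delta$. Hence $E/(280\Delta)\le2m/\Delta$, that is, $E\le560m$.
\end{proof}

Comparing Claim~\ref{clm:few} with~\eqref{eq:many} gives $\ell\le24000\,D\log N=O((\log N)^2)$. This is a contradiction if $C$ is large enough.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have determined $R(C_\ell^{(k)},K_t^{(k)})$ asymptotically for all $\ell\ge C\log t$, but our exact results are confined to $k=3$. We expect that, for every $k$ and in a similar range,
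\[
R(C_\ell^{(k)},K_t^{(k)})\le\Big(\ell-\frac1{k-1}\Big)(t-1)+1.
\]
This would make loose cycles $K_t^{(k)}$-good whenever $k-1$ divides $t-1$. The main obstacle lies in Section~\ref{sec:three}: for $k\ge4$, two different remainders can share two vertices, and then their exits need not contain a link.

For $k=3$ and $t=2q+2$ with $q<\binom{\ell-1}2$, our bounds do not meet. It seems plausible that Proposition~\ref{prop:even}, with the largest admissible $x$, gives the exact value.

Finally, the length at which goodness begins remains to be found. For $k=3$ and odd $t$, its order lies between $\log t/\log\log t$ and $(\log t)^2$. Theorem~\ref{thm:KLS} suggests that the former is correct.

\end{document}
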